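\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbf{E}}
\newcommand\I{\mathbf{I}}
\newcommand\N{\mathbf{N}}
\newcommand\Ctx{\mathbf{S}}
\newcommand\B{\mathbf{B}}
\newcommand\G{\mathbf{G}}
\newcommand\refs{\sqsubset}
\newcommand\bs{\backslash}
\newcommand\act{\triangleleft}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\ev{\mathit{ev}}
\newcommand\shift{\mathit{shift}}
\newcommand\run{\mathit{run}}
\newcommand\app{\mathit{app}}

\begin{document}

\title{Strong monads and fresh answer types\\ in monoidal closed bifibrations}
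\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melli\`es and Zeilberger showed that a strong monad on a monoidal closed fibration is a continuation monad ``up to pullback'', provided there is a universal type satisfying a reflection condition. We remove both hypotheses, at the price of a conservative extension. Every small monoidal closed refinement system embeds fully faithfully, with its tensor products, residuals, pullbacks and pushforwards, in a single monoidal closed bifibration where each of its strong monads is a pullback of a continuation monad. The extension can be chosen so that no pullback is needed. For a cartesian system it can instead be chosen cartesian, and then the pullback is indispensable. We also give a necessary and sufficient condition for the representation to hold without any extension, and show that a universal type alone is not enough.
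\end{abstract}

\tableofcontents

\section{Introduction}

A program in continuation-passing style needs an answer type, and there are two opposite instincts about how to choose one:
\begin{enumerate}
\item Make it \emph{large}, so that the outcome of any computation can be encoded as an answer.
\item Make it \emph{fresh}, so that nothing can be done with an answer except to return it.
\end{enumerate}
The first instinct guides Filinski's representation of monadic effects by continuations \cite{Fil94}, and also its fibrational analysis by Melli\`es and Zeilberger \cite[\S5.3]{MZ13}. They start from an adjunction $L\dashv R$ between type refinement systems $p$ and $q$, inducing a strong monad $M=RL$ on the monoidal closed fibration $p$. They assume a type $U$ of $q$ which is \emph{universal}: every type of $q$ is a pullback of $U$. They also assume that $U$ is \emph{reflected}: $R$ preserves pullbacks, and for $W=RU$ each double negation $(W/T)\bs W$ is a pullback of $W$ along evaluation at the encoding of $LT$. Their main theorem is that then
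\begin{equation}\label{eq:rep}
\eta^*\,MT\;\cong\;\shift^*\big((W/T)\bs W\big),
\end{equation}
where $\eta$ and $\shift$ are the units of $M$ and of the continuation monad.

The preservation of pullbacks later turned out to be automatic \cite[Prop.~2.2]{MZ15}, but the remaining hypotheses are severe. For subsets over sets they force the left side of \eqref{eq:rep} to be constantly true (Example~\ref{ex:subset}). The unconditional results that we know for arbitrary monads replace double negation by something else. Katsumata, Sato and Uustalu \cite[\S3]{KSU18} obtain every lifting of a monad along a fibration by pulling back a codensity monad, whose parameter is an entire Kleisli category. In the enriched effect calculus and its relatives \cite{EMS12,MS14}, every strong monad becomes a \emph{linear-use} state or continuation monad, whose outer function space is a space of homomorphisms in a second category. For ordinary double negation, Shulman's embedding of symmetric monoidal closed categories in $*$-autonomous ones \cite{Shu21} covers the identity monad over a trivial base.

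We begin by finding the exact limits of the first instinct. Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for the canonical map in \eqref{eq:rep} to be invertible, and Proposition~\ref{prop:counter} exhibits a cartesian closed fibration with a universal type in which no answer type represents even the identity monad. So \eqref{eq:rep} cannot hold unconditionally inside a given system.

We then follow the second instinct. Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:rep} holds for \emph{every} strong monad once fresh answer types have been adjoined. The extension adds no derivations between old types and identifies none. If continuations may be neither copied nor discarded, we find that
$$(W/T)\bs W\;\cong\;MT.$$
If the extension is to be cartesian, we find instead that
$$(W/T)\bs W\;\cong\;MT+W.$$
A program may now ignore its continuation and return an answer that it already has. The pullback in \eqref{eq:rep} removes exactly these programs.

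\section{Strong monads on type refinement systems}

\subsection{Conventions}\label{sec:conv}

We keep the vocabulary of \cite{MZ13}. A {\bf type refinement system} is a functor $p:\E\to\I$. The objects and morphisms of $\E$ are {\bf e-types} and {\bf derivations}, and those of $\I$ are {\bf i-types} and {\bf expressions}. We write $S\refs A$ when $pS=A$, and $\E_f(S,T)$ for the set of derivations $S\to T$ above $f$. A derivation above an identity is {\bf vertical}. Composition is diagrammatic.

A derivation $\alpha:T'\to T$ above $f$ is {\bf cartesian} if composing with it gives bijections $\E_g(S,T')\cong\E_{g;f}(S,T)$. Then $T'$ is the {\bf pullback} $f^*T$, and we usually write $c$ for $\alpha$. {\bf Opcartesian} derivations and {\bf pushforwards} are dual. A fibration has all pullbacks, and a bifibration also has all pushforwards.

The system is {\bf monoidal closed} if $\E$ and $\I$ are monoidal categories with both residuals,
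$$\E(T,S\bs U)\cong\E(S\cdot T,U)\cong\E(S,U/T),$$
and $p$ preserves all of this structure strictly. We write $\lambda$ and $\rho$ for the two curryings and $\ev$ for either evaluation, and suppress associativity and unit constraints. There are three {\bf flavours}: {\bf planar} (no further assumption), {\bf symmetric} ($p$ also preserves a symmetry), and {\bf cartesian} (both tensor products are categorical products).

A {\bf monoidal closed (bi)fibration} is a monoidal closed system which is a (bi)fibration, as in \cite{KSU18,MZ16}. The definition in \cite{MZ13} also asks that the tensor product preserve pullbacks, although the representation theorem there makes no use of this. We never assume that property. It is automatic in the cartesian flavour, and we do not claim it for our extensions in the other two.

In an adjunction of refinement systems, the right adjoint preserves cartesian derivations and the left adjoint preserves opcartesian ones \cite[Props.~2.2, 2.3]{MZ15}. In particular, in a monoidal closed system, tensoring with an e-type preserves opcartesian derivations.

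\begin{definition}
An {\bf embedding} $y:p\to p^+$ of monoidal closed systems is a pair of fully faithful strong monoidal functors (symmetric if the flavour is symmetric) which commute with $p$ and $p^+$, preserve both residuals up to the canonical isomorphisms, and preserve cartesian and opcartesian derivations.
\end{definition}

\subsection{Pulling back a monad}

A {\bf strong monad} on $p$ is a pair of strong monads on $\E$ and $\I$, both written $M$, such that $p$ carries the functor, unit $\eta$, multiplication $\mu$ and strength $\sigma:S\cdot MT\to M(S\cdot T)$ of the first to those of the second. For an algebra $(X,a)$ and $f:S\cdot T\to X$, put
$$f^\#=\sigma;Mf;a\;:\;S\cdot MT\to X.$$
A strong monad is determined by its unit and by this operation on free algebras \cite[\S4]{MU22}.

Each e-type $W$ gives a strong {\bf continuation monad} $K_WT=(W/T)\bs W$, with unit $\shift=\lambda[\ev]$. A derivation $g:S\cdot T'\to K_WT$ transposes to $\tilde g:(W/T)\cdot S\to W/T'$, and
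\begin{equation}\label{eq:kbind}
g^\#=\lambda\big[(\tilde g\cdot\id);\ev\big]\;:\;S\cdot K_WT'\to K_WT .
\end{equation}

\begin{definition}
Let $y:p\to p^+$ be an embedding, and let $M$ and $K$ be strong monads on $p$ and $p^+$. A {\bf morphism of strong monads} $\xi:yM\to Ky$ is a family of derivations $\xi_T:yMT\to KyT$, above a family of expressions $\xi_B$, such that at both levels
\begin{equation}\label{eq:morph}
y\eta;\xi_T=\eta
\qquad\text{and}\qquad
y(f^\#);\xi_T=(\id\cdot\xi_{T'});(yf;\xi_T)^\#
\quad\text{for all }f:S\cdot T'\to MT.
\end{equation}
\end{definition}
Naturality and compatibility with $\mu$ and $\sigma$ are instances of these equations. When $y$ is the identity this is the usual notion.

The first part of the next lemma is the mechanism behind Katsumata's $\top\top$-lifting \cite{Kat05}. Applied to $j=\eta$, it makes both sides of \eqref{eq:rep} into strong monads above the identity monad.

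\begin{lemma}\label{lem:pull}
\begin{enumerate}
\item Let $K$ be a strong monad on a monoidal closed fibration, and $j:M\to K$ a morphism of strong monads on the base. Then $T\mapsto j^*KT$ is a strong monad above $M$, in a unique way making $c:j^*KT\to KT$ a morphism.
\item Let $y$ be an embedding of monoidal closed fibrations, and $\xi:yM\to Ky$ a morphism with cartesian components. Then there are vertical isomorphisms $y(\eta^*MT)\cong\eta^*KyT$ forming a morphism of strong monads.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The unit must be the factorization of $\eta$ through $c$ above the unit of $M$, and $f^\#$ must be the factorization of $(\id\cdot c);(f;c)^\#$ through $c$ above $(pf)^\#$. These exist because $j$ is a morphism. In each monad law the two sides lie above the same expression and agree after composition with $c$, so they are equal.

(2) The composite $yc;\xi_T$ is cartesian and lies above $y\eta;\xi=\eta$. Hence it factors through $c:\eta^*KyT\to KyT$ by a vertical isomorphism. Since $yc;\xi$ satisfies \eqref{eq:morph}, so does this isomorphism, by the same argument.
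\end{proof}

\section{Answer types inside a given system}

In this section $M$ is a strong monad on a monoidal closed fibration $p$, and $W$ is an $M$-algebra, such as the type $RU$ of the introduction. The derivations $\xi_T=\lambda[\ev^\#]:MT\to K_WT$ form a morphism of strong monads \cite{Kock70,Fio13}. By the argument of Lemma~\ref{lem:pull}, so do the vertical derivations
$$F_T:\eta^*MT\to\shift^*K_WT\qquad\text{defined by}\qquad F_T;c=c;\xi_T.$$
These are the comparison maps of \cite[\S5.3]{MZ13}. We ask when they are invertible.

\subsection{Testing a computation}

A {\bf test} for $T$ is a derivation $k:Z\cdot T\to W$, for any e-type $Z$. We can run a computation against a test, or apply a double negation to it:
$$\run_k=c;\lambda[k^\#]\;:\;\eta^*MT\to Z\bs W,
\qquad
\app_k=c;(\rho[k]\bs W)\;:\;\shift^*K_WT\to Z\bs W.$$
Both lie above $\lambda[pk]$. Naturality of the strength gives $(\rho[k]\cdot\id);\ev^\#=k^\#$, and hence
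\begin{equation}\label{eq:test}
F_T;\app_k=\run_k.
\end{equation}
Call $\alpha$ {\bf $p$-monic} if $p\beta=p\beta'$ and $\beta;\alpha=\beta';\alpha$ together imply $\beta=\beta'$. Cartesian derivations are $p$-monic, and so is every derivation when $p$ is faithful.

\begin{theorem}\label{thm:criterion}
$F_T$ is invertible if and only if there is a test $k$ such that $\run_k$ is cartesian and $\app_k$ is $p$-monic. In that case $\app_k$ is $p$-monic for every test such that $\run_k$ is cartesian.
\end{theorem}
\begin{proof}
If $\run_k$ is cartesian, there is a vertical $G$ with $G;\run_k=\app_k$. By \eqref{eq:test} we have $F_T;G;\run_k=\run_k$, so $F_T;G=\id$. (For $Z=1$ this is the retraction found in \cite{MZ13}.) We also have $G;F_T;\app_k=\app_k$, so $G;F_T=\id$ when $\app_k$ is $p$-monic.

Conversely, suppose $F_T$ is invertible. By \eqref{eq:test}, $\run_k$ is cartesian exactly when $\app_k$ is, which proves the last assertion. For the test $k=\ev:(W/T)\cdot T\to W$ we have $\app_k=c$, which is cartesian.
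\end{proof}

\begin{corollary}\label{cor:inplace}
\begin{enumerate}
\item Suppose $M=RL$ and $W=RU$, let $e:LT\to U$ be cartesian, and let $k=\eta;Re$. Then $F_T$ is invertible if and only if $\app_k$ is $p$-monic.
\item If $p$ is faithful, $F_T$ is invertible if and only if $\eta^*MT$ is a pullback of $Z\bs W$ for some $Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Here $Z=1$ and $k^\#=R(L\eta;LRe;\epsilon)=Re$. This is cartesian since $R$ is a right adjoint, so $\run_k=c;Re$ is cartesian.

(2) Necessity holds with $Z=W/T$. Given a cartesian $\alpha:\eta^*MT\to Z\bs W$, let $k$ be the uncurrying of its composite with the unit $T\to\eta^*MT$. Then $\run_k$ and $\alpha$ lie above the same expression, so they are equal.
\end{proof}

The reflection condition of \cite{MZ13}, understood as saying that the evaluation derivation $K_WT\to W$ is cartesian, makes $\app_k$ a composite of two cartesian derivations. Their theorem therefore follows from part (1). The converse fails in the most familiar model.

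\begin{example}\label{ex:subset}
Take subsets over sets, with $W\subseteq C$. Reflection requires, for every $T\subseteq B$, a function $k:B\to C$ with $k(T)\subseteq W$ and $K_WT=\{\phi\mid\phi(k)\in W\}$. Let $B$ be a singleton. The case $T=B$ shows that $W$ is nonempty. The case $T=\emptyset$ gives a point $c_0\in C$ such that every $\phi:C\to C$ with $\phi(c_0)\in W$ has its whole image in $W$. Hence $W=C$, and both sides of \eqref{eq:rep} are always the full subset. By contrast, Corollary~\ref{cor:inplace} represents the identity monad with $W=\{1\}\subseteq\{0,1\}$.
\end{example}

\subsection{A universal type is not enough}

For faithful $p$, then, reflection can simply be dropped. When derivations carry information this is no longer so, even if we are free to change the answer type and the comparison map.

\begin{proposition}\label{prop:counter}
There is a cartesian closed fibration with a universal type in which no e-type $W$ satisfies $T\cong\shift^*K_WT$ for all $T$.
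\end{proposition}
\begin{proof}
Scott's construction gives a cartesian closed category with a non-terminal object $D$ such that $D\cong D\times D\cong D^D$ \cite[Part I, \S\S15--18]{LS86}. The full subcategory $\mathbf V$ on $1$ and $D$ is again cartesian closed. Let $p$ be the fibration of finite families of objects of $\mathbf V$ over finite sets. It is cartesian closed, with
$$(S\times T)_{(a,b)}=S_a\times T_b,\qquad (W^T)_k=\prod_b W_{k(b)}^{\,T_b},$$
and the two-element family $(1,D)$ is universal. For $W=(W_c)_{c\in C}$ and $T$ above a singleton,
$$\shift^*K_WT\;\cong\;\prod_{c\in C}W_c^{\,(W_c^{\,T})}.$$
If every $W_c$ is $1$, this is $1$ for both $T=1$ and $T=D$. Otherwise it is $D$ for both.
\end{proof}

\section{Adjoining continuations}\label{sec:adjoin}

From now on $p:\E\to\I$ is a small monoidal closed system, not necessarily a fibration. (A large one becomes small in a larger universe.) In this section we adjoin continuations to $p$, without yet asking the result to be closed. We describe each construction for $\E$. It applies equally to $\I$, and $p$ commutes with it strictly.

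\subsection{Reading algebras as continuations}

The idea that continuations live in the opposite of a category of algebras comes from the linear-use translations of \cite{EMS12,MS14}. Let
$$\N=\coprod_M(\E^M)^\op\qquad\text{and}\qquad\N_0=\coprod_M(\I^M)^\op,$$
both sums being indexed by the set of strong monads on $p$. We write $X^\circ$ for an algebra $X$ regarded as an object of $\N$.

If $(X,a)$ is an algebra then so is $S\bs X$, with structure map $\lambda[\ev^\#]$. A derivation from an algebra $(Y,b)$ to $S\bs X$ is a homomorphism exactly when its uncurrying $h:S\cdot Y\to X$ satisfies
\begin{equation}\label{eq:hom}
(\id\cdot b);h=h^\#.
\end{equation}
By the axioms of a strength, the canonical isomorphisms $1\bs X\cong X$ and $(S\cdot S')\bs X\cong S'\bs(S\bs X)$ are homomorphisms. So $\E$ acts on $\N$ from the right, by
$$X^\circ\act S=(S\bs X)^\circ.$$
Fix $M$, and put $w=(M1)^\circ$ and $\neg T=(MT)^\circ$. Since $M1$ is free, we have a bijection
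$$\infer=[\theta]{S\longrightarrow X\quad\text{in }\E}{X^\circ\act S\longrightarrow w\quad\text{in }\N}$$
natural in $S$ and in the $M$-algebra $X$. If $u:X^\circ\act(S\cdot S')\to w$ is read as a morphism out of $(X^\circ\act S)\act S'$, then $\theta(u)$ is replaced by its currying. Define
$$e_T=\theta^{-1}(\eta_T):\neg T\act T\to w,\qquad r_T=\theta^{-1}(\id_{MT}):\neg T\act MT\to w.$$

\begin{lemma}\label{lem:module}
\begin{enumerate}
\item The map $u\mapsto(u\act T);e_T$ is a bijection $\N(n,\neg T)\cong\N(n\act T,w)$.
\item The map $m\mapsto(\neg T\act m);r_T$ is a bijection $\E(S,MT)\cong\N(\neg T\act S,w)$, and it sends $\eta_T$ to $e_T$.
\item For every $f:S\cdot T'\to MT$ there is $u:\neg T\act S\to\neg T'$ such that
$$(u\act T');e_{T'}=(\neg T\act f);r_T
\qquad\text{and}\qquad
(u\act MT');r_{T'}=(\neg T\act f^\#);r_T.$$
\item If $\beta$ is opcartesian for $p$, then $n\act\beta$ is opcartesian for $\N\to\N_0$.
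\end{enumerate}
\end{lemma}
\begin{proof}
For a homomorphism $h:MT\to X$, naturality of $\theta$ gives
\begin{equation}\label{eq:theta}
\theta\big((h^\circ\act T);e_T\big)=\eta;h,\qquad\theta\big((h^\circ\act MT);r_T\big)=h.
\end{equation}
The first equation and the freeness of $MT$ prove (1) when $n$ belongs to the summand of $M$. For other $n$ both sets are empty. The map in (2) is $\theta^{-1}$, again by naturality.

For (3), let $h:MT'\to S\bs MT$ be the homomorphism extending $\lambda[f]$. Unfolding the algebra structure of $S\bs MT$ shows that $h=\lambda[f^\#]$. Take $u=h^\circ$. By \eqref{eq:theta} and (2), $\theta$ sends both sides of the first equation to $\lambda[f]$, and both sides of the second to $\lambda[f^\#]$.

For (4), let $\beta:S\to S'$, and regard morphisms $X^\circ\act S\to Y^\circ$ as derivations $h:S\cdot Y\to X$ satisfying \eqref{eq:hom}. Suppose $h$ lies above $(p\beta\cdot\id);g$, where $g$ satisfies \eqref{eq:hom} in $\I$. As $\beta\cdot Y$ is opcartesian, $h=(\beta\cdot Y);h'$ for a unique $h'$ above $g$. The two sides of \eqref{eq:hom} for $h'$ lie above the same expression, and agree after precomposition with the opcartesian derivation $\beta\cdot MY$. So they are equal.
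\end{proof}

\subsection{Three categories of contexts}

We next put $\E$ and $\N$ together in a small monoidal category $(\Ctx,\otimes)$, of the same flavour as $p$.

\paragraph{The planar flavour.}
Let $\Ctx$ be the disjoint union of $\E$, $\N$ and a terminal category $\{*\}$. Put
$$S\otimes T=S\cdot T,\qquad n\otimes S=n\act S,\qquad S\otimes n=n,$$
and let all other products be $*$. The constraints are those of $\E$ when all entries are e-types, those of the action when the first entry is in $\N$ and the others are e-types, and identities otherwise. In the first two cases the coherence axioms are those of $\E$ and of the action. For entries $S,n,T,U$, both sides of the pentagon are the associator of the action. In the remaining cases every map is an identity.

\paragraph{The symmetric flavour.}
We use the same category and tensor product, except that $S\otimes n=n\act S$. Consider a tensor expression with one entry $n$ from $\N$, the others being e-types. The constraints of the action identify its value with $n\act V$, where $V$ is a product of the other entries. Define each associativity, unit and symmetry constraint involving $n$ as $n\act\pi$, where $\pi$ is the canonical isomorphism of $\E$ matching up the other entries. The axioms follow from coherence for actions and for symmetric monoidal categories.

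\paragraph{The cartesian flavour.}
A context may now hold several continuations. Each e-type $S$ is a comonoid, so $-\act S$ is a comonad on $\N$. Let $\N_S$ be its Kleisli category, with $\N_S(n,n')=\N(n\act S,n')$. Every $\alpha:S\to S'$ is a comonoid map, and so induces an identity-on-objects functor $\N_{S'}\to\N_S$ by precomposition with $n\act\alpha$. Let $\Ctx$ be the Grothendieck construction of the indexed category sending $S$ to the free finite-product completion of $\N_S$.

Explicitly, an object is a list $(S;n_1,\dots,n_r)$ with $r\ge0$. A morphism $(S;\vec n)\to(S';\vec n')$ consists of a derivation $S\to S'$ together with, for each index $j$ of $\vec n'$, an index $i$ of $\vec n$ and a morphism $n_i\act S\to n'_j$. Products are given by $(S\times S';\vec n,\vec n')$, and $(1;)$ is terminal. Identifying $S$ with $(S;)$ and $n$ with $(1;n)$, we have
\begin{equation}\label{eq:homs}
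\Ctx\big((S;\vec n),T\big)=\E(S,T),\qquad
\Ctx\big((S;\vec n),n'\big)=\coprod_i\N(n_i\act S,n').
\end{equation}

\medskip
In each flavour, the same construction on $\I$ and $\N_0$ gives a monoidal category $\B$, and $p$ extends to a strict monoidal functor
$$P:\Ctx\to\B,$$
which is faithful if $p$ is. In each flavour we also have $\Ctx(n\otimes S,n')\cong\N(n\act S,n')$. Under this bijection, composites $(\id\otimes m);u$ and $(u\otimes S');v$ correspond to $(n\act m);u$ and $(u\act S');v$. In the cartesian case this follows by unfolding Kleisli composition and cancelling the diagonal of $S\times S'$ against the two projections. We may therefore regard $e_T$ and $r_T$ as morphisms of $\Ctx$, and the equations of Lemma~\ref{lem:module} hold there with $\otimes$ in place of $\act$.

Call a morphism $\alpha$ of $\Ctx$ {\bf stable} if $z\otimes\alpha\otimes z'$ is opcartesian for $P$, for all objects $z$ and $z'$.

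\begin{proposition}\label{prop:contexts}
The following hold in $\Ctx$. The statements about residuals and hom-sets hold also in $\B$, compatibly with $P$.
\begin{enumerate}
\item The full inclusion $\E\subseteq\Ctx$ preserves tensor products, residuals and cartesian derivations, and every opcartesian derivation of $p$ is stable.
\item $e_T$ exhibits $\neg T$ as the residual $w/T$.
\item In the planar and symmetric flavours, $m\mapsto(\id\otimes m);r_T$ is a bijection
$$\Ctx(z,MT)\;\cong\;\Ctx(\neg T\otimes z,w).$$
In the cartesian flavour, this map and precomposition with the projection $\neg T\times z\to z$ give a bijection
$$\Ctx(z,MT)+\Ctx(z,w)\;\cong\;\Ctx(\neg T\times z,w).$$
\end{enumerate}
\end{proposition}
\begin{proof}
Take first the planar and symmetric flavours. There are no morphisms between the three parts of $\Ctx$ or of $\B$, so being cartesian or opcartesian can be tested within one part. If $z\notin\E$, then none of $z$, $z\otimes S$ and $S\otimes z$ has a morphism to an e-type, so residuals are preserved. If $\alpha$ is opcartesian in $\E$, then up to constraints $z\otimes\alpha\otimes z'$ is an identity, or $\beta$, or $n\act\beta$, where $\beta$ is a product of $\alpha$ with e-types. Each of these is opcartesian, the last by Lemma~\ref{lem:module}(4). Part (2) is Lemma~\ref{lem:module}(1) for $z\in\N$, and part (3) is Lemma~\ref{lem:module}(2) for $z\in\E$. For other $z$ the hom-sets in question are empty.

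In the cartesian flavour, the first formula of \eqref{eq:homs} shows that residuals and cartesian derivations are preserved. Up to isomorphism, $z\times\alpha\times z'$ is the morphism $(S;\vec n)\to(S';\vec n)$ induced by an opcartesian $\beta:S\to S'$. Precomposing with it leaves the chosen indices unchanged, and precomposes the components with $\beta$ and with the $n_i\act\beta$. So it is opcartesian, by Lemma~\ref{lem:module}(4). Now let $z=(S;\vec n)$. For (2), apply Lemma~\ref{lem:module}(1) to each summand of
$$\Ctx(z,\neg T)=\coprod_i\N(n_i\act S,\neg T)\;\longrightarrow\;\coprod_i\N(n_i\act S\act T,w)=\Ctx(z\times T,w).$$
For (3), formula \eqref{eq:homs} gives
$$\Ctx(\neg T\times z,w)=\N(\neg T\act S,w)+\coprod_i\N(n_i\act S,w).$$
The first summand is $\E(S,MT)=\Ctx(z,MT)$ by Lemma~\ref{lem:module}(2), and the second is $\Ctx(z,w)$.
\end{proof}

The cartesian formula is a relative of the isomorphism $V^V\cong 1+V$ for the presheaf of variables in abstract syntax \cite{FPT99}. For the connection between variables and jumps, see \cite{FS14}.

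\section{Completing to a monoidal closed bifibration}

The functor $P$ lacks most residuals, pullbacks and pushforwards. We supply them by combining standard tools: Day convolution \cite{Day70}, glueing along a lax monoidal functor \cite{HS03}, and Day reflection \cite{Day72}. Before reflection, the fibres are categories of presheaves on comma categories, as in the positive representation of \cite{MZ15}.

Write $\widehat\Ctx$ and $\widehat\B$ for the presheaf categories. Under convolution they are monoidal closed, of the same flavour as $\Ctx$ and $\B$, and the Yoneda embeddings are strong monoidal. Restriction $P^*:\widehat\B\to\widehat\Ctx$ is lax monoidal. It is symmetric in the symmetric flavour, and it preserves products.

\begin{proposition}\label{prop:envelope}
There is a monoidal closed bifibration $p^+:\E^+\to\widehat\B$ of the same flavour as $P$, faithful if $P$ is, and a fully faithful strong monoidal morphism $y:P\to p^+$ (symmetric in the symmetric flavour), with the following properties.
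\begin{enumerate}
\item The e-types above $A$ are certain maps of presheaves $X\to P^*A$, and derivations are commuting squares. A derivation is cartesian when its square is a pullback.
\item On the base $y$ is the Yoneda embedding, and $ys$ is the map $\Ctx(-,s)\to\B(P-,Ps)$.
\item The residual $ys\bs yu$ is the presheaf $\Ctx(s\otimes-,u)$ above $\B(Ps\otimes-,Pu)$, and similarly on the right. Hence $y$ preserves any residual of $\Ctx$ that $P$ preserves.
\item $y$ preserves cartesian morphisms, and sends stable morphisms to opcartesian ones.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Glueing.} Let $\G$ be the comma category of all triples $(X,A,X\to P^*A)$, projecting to $A$. It is a bifibration: pullbacks are pullbacks of presheaves, and pushforwards are given by composition. The tensor product of $X\refs A$ and $Y\refs B$ is
$$X\otimes Y\to P^*A\otimes P^*B\to P^*(A\otimes B).$$
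Writing $[-,-]$ for the left residual of presheaves, the left residual of $Z\refs C$ by $X\refs A$ is the pullback of
$$[X,Z]\longrightarrow[X,P^*C]\longleftarrow P^*[A,C],$$
lying above $[A,C]$. Indeed, a derivation from $Y$ into this object transposes to a commuting square from $X\otimes Y$ to $Z$. Right residuals are similar. So $\G\to\widehat\B$ is monoidal closed, and it has the same flavour as $P$.

For $a\in A(Ps)$, let $X(s)_a$ be the set of elements of $X(s)$ above $a$. Define $y$ as in (2). The Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\G_a(ys,X)\cong X(s)_a,
\end{equation}
so $y$ is fully faithful. The isomorphisms $ys\otimes yt\cong y(s\otimes t)$ in $\widehat\Ctx$ and $\widehat\B$ form a commuting square, as one checks on the identity of $s\otimes t$. So $y$ is strong monoidal. It follows that $(ys\bs Z)(t)\cong\G(y(s\otimes t),Z)\cong Z(s\otimes t)$, and likewise in the base, which gives (3). Finally, to say that $\alpha$ is cartesian for $P$ is exactly to say that the square $y\alpha$ is a pullback.

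\emph{Reflection.} Call $Z\refs C$ {\bf local} if, for every stable $\alpha:s\to t$ and every $a\in C(Pt)$, restriction along $\alpha$ is a bijection
$$Z(t)_a\to Z(s)_{P\alpha;a}.$$
If $P$ is faithful, we also require each $Z(s)_a$ to have at most one element. Let $\E^+$ be the full subcategory of local objects. It contains every $yu$, since stable morphisms are opcartesian. By \eqref{eq:yoneda}, $y$ sends stable morphisms to opcartesian derivations of $\E^+$. If $P$ is faithful then every local $Z\to P^*C$ is monic, so $p^+$ is faithful.

Each fibre of $\G$ is a category of presheaves on a small category, and locality is orthogonality to a set of maps in it. So the local objects are reflective in each fibre \cite[\S1.C]{AR94}. They are closed under pullback, since $(f^*Z)(s)_a=Z(s)_{f(a)}$. Consequently the vertical reflections $X\to\ell X$ are reflections in the whole of $\G$. Thus $p^+$ is a bifibration, whose pullbacks are those of $\G$ and whose pushforwards are the reflections of those of $\G$.

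Let $Z$ be local and $X\refs A$ arbitrary. An element of $(X\bs Z)(t)_g$ is a natural family of maps $X(s)\to Z(s\otimes t)$ which send elements above $a$ to elements above $\ev(a\otimes g)$. So $(X\bs Z)(t)_g$ is a limit, indexed by the elements of $X$, of sets $Z(s\otimes t)_{\ev(a\otimes g)}$. If $\alpha$ is stable then so is $s\otimes\alpha$, and a limit of sets with at most one element has at most one element. Hence $X\bs Z$ is local, and in the same way so is $Z/X$.

Transposing across these residuals shows that $\ell$ inverts the tensor product of a reflection $X\to\ell X$ with any object, on either side. As in Day's reflection theorem, it follows that $\ell(X\otimes Y)$ is a monoidal closed structure on $\E^+$, with the unit and residuals of $\G$. A symmetry is inherited, and in the cartesian flavour local objects are already closed under products. Since the reflections are vertical, $p^+$ preserves the structure strictly. Since $ys\otimes yt$ is local, $y$ remains strong monoidal.
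\end{proof}

\section{The representation theorem}

One might hope that a well-chosen extension would always make the pullbacks in \eqref{eq:rep} unnecessary. If the extension has to be cartesian, this fails for the identity monad.

\begin{proposition}\label{prop:needpull}
Let $y:\E\to\E'$ be a faithful, finite-product-preserving functor into a cartesian closed category. If some $W$ satisfies $yT\cong K_W(yT)$ for all $T$, then $\E$ is a preorder.
\end{proposition}
\begin{proof}
Taking $T=1$ gives $W^W\cong1$, so the two projections $W\times W\to W$ are equal and $W$ is subterminal. Then every power of $W$ is subterminal, and hence so is every $yT$.
\end{proof}

Together with Proposition~\ref{prop:counter}, this shows that neither the extension nor, in the cartesian flavour, the pullback can be omitted from the following statement.

\begin{theorem}\label{thm:main}
Let $p$ be a small monoidal closed refinement system of any of the three flavours. There is a monoidal closed bifibration $p^+$ of the same flavour, faithful if $p$ is, and an embedding $y:p\to p^+$, with the following property. For every strong monad $M$ on $p$ there are an e-type $W$ of $p^+$ and a morphism of strong monads $\xi:yM\to K_Wy$ with cartesian components. More precisely:
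\begin{enumerate}
\item in the planar and symmetric flavours, $\xi_T$ is an isomorphism $yMT\cong K_W(yT)$;
\item in the cartesian flavour, $\xi_T$ is the first injection of a coproduct $yMT+W\cong K_W(yT)$.
\end{enumerate}
In particular, if $p$ is a fibration there is a vertical isomorphism of strong monads
$$y(\eta^*MT)\;\cong\;\shift^*\big((W/yT)\bs W\big).$$
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:envelope} to the functor $P$ of Section~\ref{sec:adjoin}, and restrict $y$ to $p$. This is an embedding by Proposition~\ref{prop:contexts}(1). Neither $p^+$ nor $y$ depends on a choice of monad.

Given $M$, let $W=yw$, and let $T\refs B$. By Propositions~\ref{prop:contexts}(2) and \ref{prop:envelope}(3), we may identify $W/yT$ with $y(\neg T)$, the evaluation being $ye_T$. Then $K_W(yT)$ is the presheaf $\Ctx(\neg T\otimes-,w)$ above $\B(\neg B\otimes-,Pw)$. Define
$$\xi_T=\lambda[yr_T]:yMT\to K_W(yT),$$
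and define $\xi_B$ in the same way, so that $\xi_T$ lies above $\xi_B$.

We check \eqref{eq:morph}; the calculation is the same at both levels. The uncurrying of $y\eta;\xi_T$ is $y((\id\otimes\eta);r_T)=ye_T$, so $y\eta;\xi_T=\shift$. Next let $f:S\cdot T'\to MT$, put $g=yf;\xi_T$, and take $u$ as in Lemma~\ref{lem:module}(3). The first equation of that lemma says that $\tilde g=yu$. By \eqref{eq:kbind}, the uncurrying of $(\id\cdot\xi_{T'});g^\#$ is therefore $y((u\otimes\id);r_{T'})$. By the second equation this equals $y((\id\otimes f^\#);r_T)$, which is the uncurrying of $y(f^\#);\xi_T$.

As a map of presheaves, $\xi_T$ is $m\mapsto(\id\otimes m);r_T$. In the planar and symmetric flavours it is invertible at both levels by Proposition~\ref{prop:contexts}(3), and hence cartesian. In the cartesian flavour the same proposition identifies its square, at each object $z$, with
$$\begin{array}{ccc}
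\Ctx(z,MT)&\longrightarrow&\Ctx(z,MT)+\Ctx(z,w)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\B(Pz,MB)&\longrightarrow&\B(Pz,MB)+\B(Pz,Pw).
\end{array}$$
The horizontal maps are first injections and the right-hand map preserves the summands, so this is a pullback and $\xi_T$ is cartesian. The right-hand column also exhibits $K_W(yT)$ as the coproduct of $yMT$ and $W$ in $\G$, and hence in the full subcategory $\E^+$.

The last assertion follows from Lemma~\ref{lem:pull}(2).
\end{proof}

Finally, the monad itself can be carried along, so that \eqref{eq:rep} holds for the new types as well as the old.

\begin{corollary}
In the situation of Theorem~\ref{thm:main}, there is a strong monad $M^+$ on $p^+$ and an isomorphism of strong monads $yM\cong M^+y$ such that $\eta^*M^+X\cong\shift^*K_WX$ for every e-type $X$ of $p^+$.
\end{corollary}
\begin{proof}
In the planar and symmetric flavours take $M^+=K_W$. In the cartesian flavour, let $W\refs C$, and let $J\subseteq K_C1$ be the summand $yM1$. In the internal language of the topos $\widehat\B$, define
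$$M^+A=\{\phi\in K_CA\mid\forall f\in J^A.\ f^\#\phi\in J\}.$$
This is a strong submonad of $K_C$, because $f^\#(\shift\,a)=f(a)$ and $f^\#(g^\#\phi)=(f^\#\circ g)^\#\phi$.

We claim that $M^+yB$ is the first summand of $K_C(yB)\cong yMB+C$. It contains that summand: we have $J^{yB}\cong y((M1)^B)$, and \eqref{eq:morph} applies to the evaluation $(M1)^B\times B\to M1$. An element $\phi$ of the second summand is a constant function, so $f^\#\phi$ lies in the second summand of $K_C1$ for every $f$. Taking $f$ constant at the unit shows that $\phi\notin M^+yB$.

By Lemma~\ref{lem:pull}(1), pulling $K_W$ back along $M^+\subseteq K_C$ gives a strong monad $M^+$ on $p^+$. Since $\xi$ is cartesian, it factors through an isomorphism $yM\cong M^+y$. Lemma~\ref{lem:pull}(2), applied to $c:M^+\to K_W$, gives the remaining isomorphism.
\end{proof}

\end{document}
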